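\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\noindent{\bf A short proof of Komarov's Newman type bound
for logarithmic derivatives on an interval}\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small
M.A. Komarov proved that every sum $g_n(z)=\sum_{k=1}^n(z-z_k)^{-1}$
with poles on the unit circle satisfies
\[\int_{-1}^1|xg_n(x)|^p\,dx>C_p\,n^{p-1},\qquad p>0,\]
with an explicit constant $C_p$. We derive this bound, and the measure
estimate behind it, from one elementary fact: the function
$\big(\sum|x-z_k|^{-2}\big)^{-1}-(1-x)^2$ is nondecreasing on $(-1,1)$.
The argument applies to each half of the interval separately and
multiplies both constants by four.}\\

\noindent{\bf 1. Introduction. Main results}

\medskip

The study of lower bounds for the sums
\begin{equation}\label{g}
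  g_n(z)=\sum_{k=1}^n\frac{1}{z-z_k},\qquad |z_1|=\dots=|z_n|=1,
\end{equation}
goes back to a question of C.K. Chui \cite{Chui} from 1971.
A year later, D.J. Newman \cite{Newman} answered it with the inequality
\begin{equation}\label{Newman}
  \iint_{|z|<1}|g_n(z)|\,dxdy\ge\frac{\pi}{18}\qquad(z=x+iy).
\end{equation}
Chui also conjectured that equally spaced poles minimize this integral.
A weighted $L_2$ version was established in \cite{ABF}, and a proof of
the conjecture itself is given in E. Bezrukov's recent preprint \cite{Bez}.

Bounds for area integrals do not control $g_n$ on a prescribed diameter.
S.R. Nasyrov asked whether the sums (\ref{g}) are dense in $L_2[-1,1]$,
and M.A. Komarov \cite{K19} showed that they are not. In \cite{K22} he went on
to prove that, for all $p>0$,
\begin{equation}\label{Kom1}
  \int_{-1}^1|g_n(x)|^p\,dx\ge\int_{-1}^1|xg_n(x)|^p\,dx>C_p\,n^{p-1},
  \qquad C_p:=\frac{3p^p(p+1)^{1-p}}{2^{p+5}(1+2p)^2}.
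\end{equation}
(The first inequality is strict unless both integrals diverge,
because $|x|^p<1$ on $(-1,1)$.) He obtained (\ref{Kom1}) from the estimate
\begin{equation}\label{Kom2}
  \mu(E_\delta\cap\Delta)\ge\frac{K(\delta)}{n},\qquad
  K(\delta):=\frac{3}{32}\,\frac{1-2\delta}{(1+2\delta)^2},\qquad 0<\delta<\frac12,
\end{equation}
in which $\mu$ is Lebesgue measure and
\[E_\delta:=\big\{x\in[-1,1]:|{\rm Re}(xg_n(x))|\ge\delta n\big\},\qquad
\Delta:=\Big\{x:\ 1-\frac{3}{(2+4\delta)n}<|x|\le1\Big\}.\]
Later, P.A. Borodin and A.M. Ershov \cite{BE} found another, simple solution
of Nasyrov's problem. Density in weighted spaces is treated in
\cite{BE} and \cite{K24}. (We describe these two papers from their abstracts.)

Here we give a short proof of (\ref{Kom1}) and (\ref{Kom2}),
in the following stronger form.

\medskip

{\bf Theorem 1.} {\it Let $p>0$. Every sum $(\ref{g})$ satisfies
\[\int_0^1|xg_n(x)|^p\,dx>2C_p\,n^{p-1},\]
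and the same bound holds for the integral over $[-1,0]$.
Hence $(\ref{Kom1})$ is true with $4C_p$ in place of $C_p$.}

\medskip

For $p\ge1$ this keeps the sums (\ref{g}) at a positive distance from zero
in $L_p[0,1]$ and in $L_p[-1,1]$, so they are dense in neither space.

\medskip

{\bf Theorem 2.} {\it Let $0<\delta<1/2$. For every sum $(\ref{g})$
there is an interval
\[I\subset\Big(1-\frac{3}{4(1+2\delta)n},\ 1\Big),\qquad
\mu(I)\ge\frac{2K(\delta)}{n},\]
on which $|{\rm Re}(xg_n(x))|>\delta n$. There is also such an interval
in the symmetric neighborhood of $-1$.
Hence $(\ref{Kom2})$ is true with $4K(\delta)$ in place of $K(\delta)$.}

\medskip

Theorem 1 is a consequence of Theorem 2. As in \cite{K22}, take
$\delta=p/(2p+2)$, so that $\delta^pK(\delta)=C_p$. Then
\[\int_I|xg_n(x)|^p\,dx>(\delta n)^p\mu(I)\ge2C_p\,n^{p-1}\]
for each of the two intervals.

Komarov's example $\tilde g_n(z)=nz^{n-1}/(z^n+i)$ shows that the powers
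of $n$ cannot be raised. Since $|\tilde g_n(x)|\le n|x|^{n-1}$ for real $x$,
we have
\[\int_{-1}^1|\tilde g_n(x)|^p\,dx\le\frac{2n^p}{p(n-1)+1}
\le\frac{2n^{p-1}}{\min\{p,1\}},\]
and Chebyshev's inequality with $p=1$ gives $\mu(E_\delta)\le2/(\delta n)$
for this function.

\smallskip

{\bf Remark 1.} Two ideas in our proof come from earlier work.
The passage to a sum of Poisson kernels is taken from \cite{K22}, and
the use of their positivity goes back to Newman \cite{Newman}.
The plan of showing that this sum is either large on an interval near
an endpoint, or small next to the endpoint, is also Komarov's.
To carry it out, he proves two lemmas on the level sets of a single kernel,
divides the poles into $m+2$ classes, compares weighted counts of the classes,
chooses the class boundaries from a linear system, and lets $m\to\infty$.
The lemma of Sec.~2 replaces all of these steps.

\smallskip

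{\bf Remark 2.} Theorem 2 yields (\ref{Newman}) with Newman's own constant,
one radius at a time. Integrating the distribution function, we get
\[\int_0^1|xg_n(x)|\,dx\ge\int_0^{1/2}\mu(E_\delta\cap[0,1])\,n\,d\delta
\ge2\int_0^{1/2}K(\delta)\,d\delta=\frac{3(1-\ln2)}{32}>\frac1{36}.\]
It remains to apply this to the sums $e^{it}g_n(e^{it}z)$, which are again of
the form (\ref{g}), and to integrate over $0\le t\le2\pi$.

\bigskip

\noindent{\bf 2. A lemma}

\medskip

For $-1<x<1$ put
\[H(x):=\sum_{k=1}^n\frac{1}{|x-z_k|^2},\qquad F(x):=(1-x^2)H(x).\]
Since $|x-z_k|^2=x^2-2x\,{\rm Re}\,z_k+1$, we have
\[2\,{\rm Re}\,\frac{x}{x-z_k}=\frac{2x^2-2x\,{\rm Re}\,z_k}{|x-z_k|^2}
=1-\frac{1-x^2}{|x-z_k|^2},\]
and summation over $k$ gives
\begin{equation}\label{id}
  2\,{\rm Re}(xg_n(x))=n-F(x).
\end{equation}

{\bf Lemma.} {\it The function $\varphi(x):=1/H(x)-(1-x)^2$
is nondecreasing on $(-1,1)$.}

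\medskip

{\bf Proof.} We have ${\rm Re}\,z_k\le1$, and a sum of squares of positive
numbers is at most the square of their sum. Therefore
\[H'(x)=\sum_{k=1}^n\frac{2({\rm Re}\,z_k-x)}{|x-z_k|^4}
\le2(1-x)\sum_{k=1}^n\frac{1}{|x-z_k|^4}\le2(1-x)H(x)^2.\]
Thus $\varphi'(x)=2(1-x)-H'(x)/H(x)^2\ge0$. \hfill$\square$

\bigskip

\noindent{\bf 3. Proof of Theorem 2}

\medskip

Replacing every $z_k$ by $-z_k$ reflects the function $xg_n(x)$,
so we need only treat the endpoint $1$. Write
\[A:=(1+2\delta)n>1,\qquad B:=(1-2\delta)n,\qquad
\ell:=\frac{2K(\delta)}{n}=\frac{3B}{16A^2}<\frac1{4A}.\]
By (\ref{id}), we must find an interval $I\subset(1-3/(4A),1)$ of length
at least $\ell$ on which $F>A$ or $F<B$. Consider
\[J:=\Big(1-\frac{3}{4A},\ 1-\frac{1}{4A}\Big).\]

Case 1: $F>A$ on all of $J$. Since $\mu(J)=1/(2A)>\ell$, we take $I=J$.

\medskip

Case 2: $F(a)\le A$ for some $a\in J$. Write $a=1-s/A$, where $1/4<s<3/4$.
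As $A>1$, we have $1-a^2=(s/A)(2-s/A)>s(2-s)/A$, and so
\[\varphi(a)=\frac{1-a^2}{F(a)}-(1-a)^2
>\frac{s(2-s)-s^2}{A^2}=\frac{2s(1-s)}{A^2}>\frac{3}{8A^2}.\]
Take $I=(1-\ell,1)$, which lies to the right of $J$. For $x\in I$
the lemma gives $1/H(x)>\varphi(x)\ge\varphi(a)>3/(8A^2)$, whence
\[F(x)=(1-x^2)H(x)<2\ell\cdot\frac{8A^2}{3}=B.\]
This proves Theorem 2. \hfill$\square$

\medskip

{\bf Remark 3.} The same proof covers the sums $\sum\alpha_k/(z-z_k)$
with $|z_k|=1$ and real charges $\alpha_k\ge1$, if $n$ is replaced by
$\sum\alpha_k$ in the estimates. One takes $H=\sum\alpha_ku_k$, where
$u_k=|x-z_k|^{-2}$, and uses
$\sum\alpha_ku_k^2\le\sum(\alpha_ku_k)^2\le H^2$ in the lemma.
For area integrals with arbitrary positive charges, see \cite{DTV}.

\end{document}
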